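\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\title{Compactification of Bruhat-Tits buildings over fields that are not locally compact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
{\small
We extend Werner's compactification of the building of $PGL$ by buildings of smaller rank to all complete Euclidean buildings of type $A$, locally compact or not. We then prove that this is optimal. Over a complete valued field which is not locally compact, Werner's fan, its negative and their products are the only fans that come from an equivariant compactification of a Bruhat-Tits building.}

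\vspace*{0.5cm}
\centerline{{\bf MSC} (2020): 20E42, 20G25, 51E24}

\section{Introduction}

Let $K$ be a field which is complete for a non-trivial real valuation, let $G$ be the group of rational points of a semisimple $K$-group, and let $X$ be its Bruhat-Tits building. For $K$ a $p$-adic field and $G=PGL(V)$, Werner \cite{we1} showed that the buildings of all non-zero subspaces of $V$ together form a compact, contractible $G$-space in which $X$ is open and dense. Our aim is to determine what remains of this theorem, for arbitrary $G$, when $K$ is not locally compact. Examples of such fields are $\mathbb{C}((t))$ and the completed maximal unramified extension of $\mathbb{Q}_p$.

Over a local field, Werner's space is one of many. Any complete fan which is invariant under the Weyl group compactifies an apartment, and this compactification extends to the building. This is due to Landvogt \cite{la} for the fan of Weyl chambers, to Werner \cite{we3} for the fans of Satake type, and to Charignon \cite{ch} for all fans and all locally finite affine buildings. R\'emy, Thuillier and Werner \cite{rtw1,rtw2} define the spaces of Satake type over general $K$, but these are compact only if $K$ is local.

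Something has to be given up, since an open subset of a compact Hausdorff space is locally compact. One can still hope for compactness in a weaker topology, which is the usual one on each compactified apartment. Two cases are known. A complete $\R$-tree together with its ends is compact in the observers' topology \cite{chl}. If $K$ is spherically complete, the building of $PGL(V)$ is compactified by classes of seminorms, see Werner \cite{we2} for local fields and Battistella, K\"uhn, Kuhrs, Ulirsch and Vargas \cite{bkkuv} in general. On the other hand, the standard weak topologies on CAT(0) spaces need not be Hausdorff \cite{lp}.

Fix an apartment $A$. By a {\em weak compactification} of $X$ we mean a compact Hausdorff space $Z$ with a continuous action $G\times Z\to Z$, containing the $G$-set $X$, such that the inclusion $A\to Z$ is continuous and $Z=G\ov{A}$. Here $\ov{A}$ is the closure of $A$ in $Z$. We say that $Z$ has {\em shape} $\cF$ if $\ov{A}$ is the compactification of $A$ given by the fan $\cF$.

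We prove two results. The first, Theorem \ref{thmA}, extends Werner's theorem to every metrically complete Euclidean building of type $A$. The building may be non-discrete, it may come from a skew field or from an exotic projective plane, and it need not be locally compact. Together with one smaller building for each vertex at infinity, it forms a compact, contractible and locally contractible Hausdorff space, on which the automorphism group acts continuously.

The second, Theorem \ref{thmB}, is the converse. {\em If $K$ is not locally compact, then $X$ has a weak compactification of shape $\cF$ if and only if $X$ is metrically complete, all its irreducible factors have type $A$, and $\cF$ is a product of copies of Werner's fan and its negative.} Thus in irreducible rank at least two, Landvogt's compactification has no compact counterpart. Outside type $A$ we show more: there is no weak compactification of any kind whose boundary points have non-open stabilizers.

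For the construction we define seminorms without a vector space, letting Busemann functions play the role of vectors. The models for this are the description of the building by norms \cite{gi,we2} and as a tight span \cite{dt}. The resulting space is also the horofunction compactification for an asymmetric polyhedral metric, a point of view on buildings proposed in \cite{cks}. For the converse we study orbits of bounded subgroups of root groups. If $K$ is not local, these orbits accumulate at points displaced towards a wall. By continuity of the action, a displacement towards a distant wall is small in $Z$. Only in type $A$ are these displacements compatible with one another.

We do not classify the topologies of a given shape. We also leave open whether, for $K$ not local, there is a weak compactification with a boundary point whose stabilizer is open. Such a space cannot have polyhedral shape.

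\section{Euclidean buildings of type $A$}

Fix $n\geq 2$ and put $E=E_n=\{x\in\R^n:\sum x_i=0\}$. Let $\epsilon_i\in E$ be the orthogonal projection of the $i$-th unit vector. Then $\langle x,\epsilon_i\rangle=x_i$ on $E$, and $\|\epsilon_i\|^2=\kappa:=(n-1)/n$. The cone
\[D_i=\{x\in E: x_i\geq x_j\mbox{ for all }j\}\]
is generated by the $-\epsilon_j$ with $j\neq i$. These cones and their faces form {\em Werner's fan} $\cD_n$. The associated compactification of $E$, which is the one in \cite[section 3]{we1}, is
\[\ov{E}=\bigl([-\infty,\infty)^n\setminus\{(-\infty,\ldots,-\infty)\}\bigr)/\R(1,\ldots,1).\]

In sections 2 to 4, $X$ is a Euclidean building of type $A_{n-1}$ in the sense of \cite{kl}, with its maximal atlas. This includes all metrically complete buildings of this type in the sense of Tits, see \cite{pa}. We recall the following facts from \cite[sections 3 and 4]{kl}.

\begin{itemize}
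\item[(E1)] $X$ is a complete CAT(0) space with a family of isometric embeddings $E\to X$, the charts, which is stable under $E\rtimes S_n$. Their images are the apartments. Every segment and every ray lies in an apartment. The velocity of a geodesic, read in a chart, is well defined up to $S_n$ and is called its type. Asymptotic rays of equal speed have the same type.
\item[(E2)] The directions at a point $x$ form a spherical building. The angle between geodesics of types $\mu$ and $\mu'$ issuing from $x$ equals the angle between $\mu$ and $w\mu'$ for some $w\in S_n$. Every direction at $x$ has an antipode in every apartment through $x$.
\end{itemize}

Let $\mathrm{Aut}(X)$ be the group of isometries preserving types, with the topology of pointwise convergence. For $x,y\in X$ we put
\[\delta(x,y)=\max_i\,(y_i-x_i),\]
computed in any chart containing both points. Note that $\delta\geq c\,d$ for a constant $c>0$, where $d$ is the metric.

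A {\em coordinate function} is a function $b=\sqrt{\kappa}\,\beta+c$ on $X$, where $c\in\R$ and $\beta(x)=\lim_t (d(x,r(t))-t)$ is the Busemann function of a ray $r$ of type $-\epsilon_1/\sqrt{\kappa}$. The endpoint of $r$ is the {\em centre} of $b$. Let $\cV$ be the set of coordinate functions. They are all $1$-Lipschitz.

Given a chart, the function $x_i$ on its apartment extends to a coordinate function $e_i$ with centre in the direction $-\epsilon_i$. We call $e=(e_1,\ldots,e_n)$ the {\em frame} of the chart. By (E1), for all $x\in X$ and $b\in\cV$ there is a frame with $e_1=b$ whose apartment contains $x$.

\begin{lem}\label{buse}
Let $b\in\cV$.

i) We have $b(y)-b(x)\leq\delta(x,y)$ for all $x,y\in X$.

ii) Let $e$ be a frame with apartment $A$, and let $x\in A$. If the direction $\epsilon_i$ at $x$ is antipodal to the direction of the centre of $b$, then the restriction of $b-e_i$ to $A$ is minimal at $x$.
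\end{lem}
\pf i) Parametrize the segment from $x$ to $y$ by $[0,1]$, and let $\mu$ be its type. Let $p\neq y$ be a point on it, and let $p'\neq p$ lie on the ray from $p$ to the centre of $b$. Then $b\leq b(p')+\sqrt{\kappa}\,d(\cdot,p')$, with equality at $p$. By the first variation formula \cite[II.3.6]{bh}, the right derivative of $b$ along the segment at $p$ is at most $-\sqrt{\kappa}\,\|\mu\|\cos\angle_p(y,p')$. By (E2) this number is $\langle\mu,\epsilon_j\rangle=\mu_j$ for some $j$, hence at most $\delta(x,y)$.

ii) The two rays from $x$ form a line, so $b(x+t\epsilon_i)=b(x)+\kappa t$ for $t\geq0$. For $y\in A$ and large $t$ we have $\delta(y,x+t\epsilon_i)=x_i+\kappa t-y_i$. Now i) gives $b(x)-b(y)\leq x_i-y_i$.\epf

The next result replaces the expansion of a vector in a basis.

\begin{prop}\label{expand}
Let $e$ be a frame with apartment $A$. For $b\in\cV$ put $c_i(b)=\inf_A(b-e_i)\in[-\infty,\infty)$. Then
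\[b\leq\max_i\,(e_i+c_i(b))\quad\mbox{on }X,\]
with equality on $A$.
\end{prop}
\pf On $A$ the inequality $\geq$ holds by definition. At any $x\in A$, the direction of the centre of $b$ has an antipode in $A$, which must be one of the $\epsilon_i$. By Lemma \ref{buse} we get $b(x)=e_i(x)+c_i(b)$. This proves equality on $A$.

Now let $y\in X$. There are $x\in A$ and $c\in\R$ with $e_i(y)=e_i(x)+c$ for all $i$. Choose a frame $e'$ whose apartment contains $x$ and $y$, numbered so that $\delta(x,y)=e_1'(y)-e_1'(x)$. The direction $\epsilon_1$ of this chart at $x$ has an antipode in $A$, which points to the centre of some $e_i$. Lemma \ref{buse} ii), applied to $e_i$ and the frame $e'$, gives
\[c=e_i(y)-e_i(x)\geq e_1'(y)-e_1'(x)=\delta(x,y).\]
Hence $b(y)\leq b(x)+c=\max_j(e_j(y)+c_j(b))$.\epf

\section{Compactification by seminorms}

A {\em seminorm} is a function $f:\cV\to[-\infty,\infty)$, not identically $-\infty$, such that $f(b+c)=f(b)+c$ for $c\in\R$ and
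\[f(b)\leq\max(f(b_1),\ldots,f(b_m))\quad\mbox{whenever}\quad b\leq\max(b_1,\ldots,b_m)\mbox{ on }X.\]
The maximum of two seminorms is a seminorm. We define $\ov{X}$ as the set of seminorms modulo additive constants.

A point $x\in X$ gives the seminorm $\hat{x}(b)=b(x)$. Since any two points lie in an apartment, the resulting map $X\to\ov{X}$ is injective, and we regard it as an inclusion. More generally, for a frame $e$ and for $y\in[-\infty,\infty)^n$ with at least one finite entry, put
\[f_{e,y}(b)=\max_i\,(y_i+c_i(b)).\]
Then $f_{e,y}(e_i)=y_i$. By Proposition \ref{expand}, the $f_{e,y}$ with $y\in\R^n$ are exactly the functions $\hat{x}+c$ with $x$ in the apartment of $e$. The others are pointwise limits of these, so they are seminorms too.

For a seminorm $f$ and $x\in X$ we put
\[h_f(x)=\sup_{b\in\cV}\,(f(b)-b(x)).\]

\begin{lem}\label{horo}
i) On the apartment of a frame $e$ we have $h_f=\max_i(f(e_i)-e_i)$. In particular, $h_f$ is real valued, convex and $1$-Lipschitz, and $h_{\hat{y}}(x)=\delta(x,y)$.

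ii) We have $f(b)=\inf_X(h_f+b)$ for all $b\in\cV$.

iii) If $h_f$ is minimal at $x$, then $f=\hat{x}+h_f(x)$.

iv) If $f\geq\hat{p}-t$ for some $p\in X$ and $t\in\R$, then the class of $f$ lies in $X$.
\end{lem}
\pf i) For $x$ in the apartment, Proposition \ref{expand} gives
\[f(b)\leq\max_i\,(f(e_i)+c_i(b))\leq\max_i\,(f(e_i)-e_i(x))+b(x).\]
This proves the formula and shows that some $f(e_i)$ is finite. The other claims follow because every segment lies in an apartment.

ii) The inequality $\leq$ is clear. Choose a frame with $e_1=b$. By i), $h_f+b$ tends to $f(b)$ along a ray of direction $-\epsilon_1$ in its apartment.

iii) Given $b$, choose a frame with $e_1=b$ whose apartment contains $x$. If $f(b)-b(x)<h_f(x)$, then by i) a small move from $x$ in the direction $-\epsilon_1$ decreases $h_f$.

iv) We have $h_f\geq\delta(\cdot,p)-t$. So $h_f$ is bounded below, and its sublevel sets are bounded, closed and convex. In a complete CAT(0) space, a decreasing sequence of non-empty sets of this kind has a common point. Hence $h_f$ has a minimum, and iii) applies.\epf

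Fix $o\in X$, and call $f$ {\em normalized} if $h_f(o)=0$. We identify $\ov{X}$ with the set of normalized seminorms and give it the topology of pointwise convergence on $\cV$.

\begin{prop}\label{compact}
The space $\ov{X}$ is compact and Hausdorff, its topology does not depend on $o$, and $\mathrm{Aut}(X)$ acts continuously on it. The inclusion $X\to\ov{X}$ is continuous. For each frame $e$, the map $y\mapsto f_{e,y}$ induces a homeomorphism from $\ov{E}$ onto the closure of the apartment of $e$.
\end{prop}
\pf By Lemma \ref{horo} i), $h_f(x)$ is a continuous function of $f$ for every $x$. Hence the normalized seminorms form a closed subset of the compact space $\prod_{b\in\cV}[-\infty,b(o)]$. The map $f\mapsto h_f$ from $\ov{X}$ to $\R^X/\R$ is continuous, and it is injective by Lemma \ref{horo} ii). So it is an embedding, which shows that $o$ is irrelevant.

The action is given by $(gf)(b)=f(b\circ g)$, so that $h_{gf}(x)=h_f(g\inv x)$. As all $h_f$ are $1$-Lipschitz, $h_f(g\inv x)-h_f(g\inv o)$ is continuous in the pair $(g,f)$. Thus the action is continuous. The inclusion of $X$ is the continuous map $x\mapsto\hat{x}-\delta(o,x)$. Finally, $\ov{E}\to\ov{X}$ is a continuous injection of a compact space in which $E$ is dense.\epf

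For $1\leq k<n$ put $\mu_k=\epsilon_1+\ldots+\epsilon_k$.

\begin{prop}\label{diag}
Every seminorm has the form $f_{e,y}$. Hence every point of $\ov{X}\setminus X$ is the limit of a ray of type $\mu_k$ for some $k$.
\end{prop}
\pf Let $f$ be normalized. For $t>0$ put $f^t=\max(f,\hat{o}-t)$. These normalized seminorms converge to $f$ as $t\to\infty$. By Lemma \ref{horo} iv) we can write $f^t=\hat{x}_t+\gamma_t$ with unique $x_t\in X$ and $\gamma_t\in\R$.

Given $s>0$, choose a chart with origin $o$ whose apartment contains $x_s$, and let $e$ be its frame. Then $\hat{o}=f_{e,0}$ and $f^s=f_{e,y}$ for some $y\in\R^n$. For $t\leq s$ we have $f^t=\max(f^s,\hat{o}-t)$. Therefore $x_t$ lies in the same apartment, and
\begin{equation}\label{trunc}
e_i(x_t)+\gamma_t=\max(y_i,-t)\qquad(0<t\leq s).
\end{equation}
Up to order, the $n$ numbers on the left depend only on $t$, by (E1). Let $k(t)$ count those which exceed $-t$. Their maximum is $0$, so $k(t)\geq1$. By (\ref{trunc}), $k(t)$ is non-decreasing, so it has a constant value $k$ for $t\geq t_0$. On each interval $[t_0,s]$, exactly $k$ of the numbers (\ref{trunc}) are then constant, and the others equal $-t$.

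If $k=n$, then $f=f^{t_0}$ and we are done. Otherwise $(x_t)_{t\geq t_0}$ is a ray of type $\mu_k$, and $\gamma_t$ is affine with slope $-(n-k)/n$. Choose a chart which contains this ray and in which its velocity is $\mu_k$, and let $e'$ be its frame. Then $e_i'(x_t)+\gamma_t$ is a constant $y_i'$ for $i\leq k$, and it tends to $y_i':=-\infty$ for $i>k$. Hence $f=\lim f^t=f_{e',y'}$.\epf

\section{The structure of $\ov{X}$}

The endpoints of rays of type $\mu_k$, for $1\leq k<n$, are the vertices of the spherical building at infinity. Let $\eta$ be such a vertex. Choose a line with endpoints $\eta$ and $\eta^-$, and let $P$ be the union of all lines parallel to it. By \cite[4.8.1 and 4.3.1]{kl}, $P$ is a building, whose apartments are the apartments of $X$ with $\eta$ and $\eta^-$ in their boundary, and
\[P=X_\eta\times X_\eta'\times\R\]
with complete Euclidean buildings $X_\eta$ and $X_\eta'$ of types $A_{k-1}$ and $A_{n-k-1}$. Here type $A_0$ means a point. In a chart of $P$ in which $\eta$ has direction $\mu_k$, the projection to $X_\eta$ is given by $(x_1,\ldots,x_k)$ modulo $\R(1,\ldots,1)$.

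\begin{prop}\label{boundary}
There is a bijection between $\ov{X}\setminus X$ and the disjoint union of all $X_\eta$, which sends the limit of the ray from $p\in P$ to $\eta$ to the projection of $p$ to $X_\eta$.
\end{prop}
\pf Let $f=f_{e,y}$, where $y_i$ is finite exactly for $i\leq k<n$. For $p\in X$ consider the path in $X$ given by $\max(f,\hat{p}-t)$. If $p$ lies in the apartment of $e$, this path is eventually a ray of velocity $\mu_k$. For two choices $p,p'$ the seminorms differ by at most $d(p,p')$ for each $t$. Evaluating them on a frame whose apartment contains both corresponding points, we see that the two paths stay at bounded distance. Hence the endpoint $\eta(f)$ of the ray depends only on the class of $f$.

Fix $\eta$. Sending $p\in P$ to the limit of the ray from $p$ to $\eta$ defines a map from $P$ to $\{f:\eta(f)=\eta\}$. Any two points of $P$ lie in an apartment of $P$. Looking at its closure $\ov{E}$, we see that they have the same image if and only if they have the same projection to $X_\eta$.

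For surjectivity it suffices to show that every ray $r$ with endpoint $\eta$ meets $P$. The angle $\angle_{r(t)}(\eta,\eta^-)$ tends to $\pi$ by \cite[II.9.8]{bh}, and it takes finitely many values by (E2). So it equals $\pi$ for large $t$, and then $r(t)\in P$.\epf

\begin{thm}\label{thmA}
Let $X$ be a complete Euclidean building of type $A_{n-1}$.

i) $\ov{X}$ is a compact Hausdorff space with a continuous action of $\mathrm{Aut}(X)$. The inclusion $X\to\ov{X}$ is continuous and equivariant, and it has dense image.

ii) $\ov{X}$ is the union of the closures of the apartments, and each of these is a copy of $\ov{E}$.

iii) $\ov{X}$ is the disjoint union of $X$ and the buildings $X_\eta$, where $\eta$ runs over the vertices at infinity.

iv) $\ov{X}$ is contractible and locally contractible.

v) If $X$ is locally compact, then $X\to\ov{X}$ is an open embedding.
\end{thm}
\pf Parts i) to iii) follow from Propositions \ref{compact}, \ref{diag} and \ref{boundary}.

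iv) For normalized $f,f'$ and $s\in[0,1]$, the seminorm
\[\max\bigl(f+\log\min(1,2-2s),\;f'+\log\min(1,2s)\bigr)\]
is normalized and depends continuously on $(f,f',s)$. It equals $f$ for $s=0$ and $f'$ for $s=1$, and its value at any $b$ lies between $f(b)$ and $f'(b)$. Keeping $f'$ fixed, we obtain a contraction of every non-empty set $\{f:f(b_j)\in I_j\mbox{ for }j=1,\ldots,m\}$, where the $I_j$ are open intervals in $[-\infty,\infty)$. These sets form a basis of the topology, and $\ov{X}$ is one of them.

v) Let $x\in X$, and let $\Sigma$ be the sphere of radius $\varepsilon>0$ around $x$. Closed balls are compact, and all $h_f$ are $1$-Lipschitz. So the condition $h_f>h_f(x)$ on $\Sigma$ defines an open neighbourhood of $x$ in $\ov{X}$. For $f$ in this neighbourhood, the convex function $h_f$ attains its minimum inside $\Sigma$. By Lemma \ref{horo} iii), $f$ is a point of $X$ at distance less than $\varepsilon$ from $x$.\epf

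Composing all charts with $-1$ and applying the theorem, we get a second compactification of $X$. Its apartments are compactified by the fan $-\cD_n$.

Suppose that $X$ is the building of $PGL(V)$ over a spherically complete field, viewed as the space of norms $\|\cdot\|_x$ of volume one on the dual space $V^*$. The coordinate functions are then the functions $x\mapsto\log\|\ell\|_x+c$ with $0\neq\ell\in V^*$, and the $f_{e,y}$ are the logarithms of the diagonalizable seminorms on $V^*$. So $\ov{X}$ is the space of seminorm classes of \cite{we2,bkkuv}. Over a local field it is the compactification of \cite{we1}, see \cite{we2} and \cite{rtw2}.

\section{Weak compactifications of Bruhat-Tits buildings}

From now on $K$ is complete for a non-trivial valuation $v:K^\times\to\R$, with valuation ring $R$, and $\mathbf{G}$ is a connected semisimple $K$-group. As in \cite[1.3.4]{rtw1}, we assume that the building $X$ of $\mathbf{G}$ exists and is functorial in extensions of $K$. This always holds if $\mathbf{G}$ is quasi-split, or if $v$ is discrete with perfect residue field. The group $G=\mathbf{G}(K)$ carries the topology induced by $K$.

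Let $\mathbf{S}$ be a maximal split torus, $N$ the group of rational points of its normalizer, and $W$ the Weyl group. We write $\Phi$ for the system of {\em non-divisible} relative roots, so that every component of rank one has type $A_1$. For $a\in\Phi$ let $U_a\subseteq G$ be the root group. Choosing a special point as origin, we identify the apartment $A$ of $\mathbf{S}$ with $X_*(\mathbf{S})\otimes\R$. We use the following standard facts, see \cite[sections 6 and 7]{bt}.

\begin{itemize}
\item[(B1)] $N$ acts on $A$ by affine maps, and the stabilizer of $0$ induces all of $W$. For a cocharacter $\lambda$ of $\mathbf{S}$, the element $\lambda(c)$ translates by $-v(c)\lambda$. So $\mathbf{S}(K)$ acts through a cocompact subgroup $\Lambda\subseteq A$.
\item[(B2)] The fixed set in $A$ of $u\in U_a$ is $\{a\geq-\varphi_a(u)\}$, where $\varphi_a(u)$ is real for $u\neq1$ and $\varphi_a(1)=\infty$. The value $0$ occurs. For $u\neq1$, the set $U_{-a}uU_{-a}$ contains an element of $N$ acting as the reflection in the wall of this half-space. The groups $U_{a,r}=\{u:\varphi_a(u)\geq r\}$ form a basis of open neighbourhoods of $1$ in $U_a$.
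\item[(B3)] Any two points lie in an apartment $gA$. Two apartments are related by an element of $G$ which fixes their intersection pointwise. For each system of positive roots we have $X=U^+A$, where $U^+$ is generated by the positive root groups. An element fixing a non-empty set $\Omega\subseteq A$ pointwise is a product $\prod_{a<0}u_a\cdot\prod_{a>0}u_a\cdot n$ of elements $u_a\in U_a$ and $n\in N$ with the same property. The order within each of the two products can be prescribed.
\item[(B4)] The set $X_a=U_aA=U_{-a}A$ is the product of a tree and $\ker a$, and $A$ corresponds to a line in this tree. Projecting to this line and applying $a$ gives a function $\pi_a=-\pi_{-a}:X_a\to\R$ with
\[\pi_a(uy)=\max(a(y),-\varphi_a(u))\qquad(u\in U_a,\ y\in A).\]
\item[(B5)] Stabilizers of points of $X$ are open. There is $\gamma>0$ such that every $u\in U_a$ fixes pointwise the open ball in $X$ of radius $\gamma(a(x)+\varphi_a(u))$ around any $x\in A$.
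\end{itemize}

The last assertion is \cite[7.4.33]{bt}. It can also be seen by enlarging $K$ until $\mathbf{G}$ splits and $x$ is hyperspecial. Then $u$ lies in the congruence subgroup of level $a(x)+\varphi_a(u)$, which is normal in the stabilizer of $x$ and fixes such a ball in one apartment.

\begin{lem}\label{rays}
Every ray in $X$ lies in an apartment $gA$.
\end{lem}
\pf We may assume that the ray $r$ agrees on $[0,1]$ with a ray $r_0(t)=x+t\mu$ in $A$. By (B3) there are $g_m\in G$ with $g_mr_0=r$ on $[0,m]$. Choose the positive roots to be non-negative on $\mu$, and decompose $g_m\inv g_{m+1}$ as in (B3) for $\Omega=r_0([0,m])$, putting the roots with $a(\mu)<0$ first. All other factors fix the whole ray $r_0$. Modifying the $g_m$ inductively, we can therefore achieve
\[g_m\inv g_{m+1}\in\prod_{a(\mu)<0}U_{a,-a(x+m\mu)}.\]
These elements tend to $1$. Since $K$ is complete and non-archimedean, $g_m$ converges to some $g\in G$. Stabilizers are open, so $gr_0=r$.\epf

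By a {\em fan} we mean a finite, complete, $W$-invariant fan $\cF$ of strictly convex polyhedral cones in $A$. The associated compactification of $A$ is the union of the strata $A/\langle\sigma\rangle$ for $\sigma\in\cF$, see \cite{ch,rtw1}. An affine map with linear part $w\in W$ extends to it and takes the stratum of $\sigma$ to that of $w\sigma$. If $\mu$ lies in the relative interior of $\sigma$, then $y+t\mu$ converges to the class of $y$ in $A/\langle\sigma\rangle$. The stratum of a maximal cone $\sigma$ is a point, and a sequence in $A$ converges to it if and only if it eventually lies in each translate of $\sigma$.

Let $Z$ be a weak compactification of $X$, as defined in the introduction. Closures are taken in $Z$. We call $Z$ {\em non-degenerate} if no point of $Z\setminus X$ has an open stabilizer.

\begin{lem}\label{limits}
i) Let $(y_i)$ be a net in $A$ with limit $z\in Z$, and suppose that $a(y_i)\to\infty$. Then $U_a$ fixes $z$, and $z\notin X$.

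ii) If $z_i\to z$ in $Z$, $r_i\to\infty$ and $z_i'\in\ov{U_{a,r_i}z_i}$, then $z_i'\to z$.

iii) If $z\in\ov{A}$ is fixed by $U_{a,r}$ for some $r$ and all $a\in\Phi$, then its stabilizer is open.
\end{lem}
\pf i) Each $u\in U_a$ eventually fixes $y_i$. By (B4), $U_a$ has an unbounded orbit in $X$, so it has no fixed point there.

ii) Let $O$ be a closed neighbourhood of $z$. By continuity of the action at $(1,z)$, eventually $U_{a,r_i}z_i\subseteq O$.

iii) The centralizer of $\mathbf{S}$ acts on $A$ by translations. So the stabilizer of $0$ in it is an open subgroup which fixes $\ov{A}$ pointwise. Hence the stabilizer of $z$ contains a neighbourhood of $1$ in the big cell.\epf

The next proof uses the familiar argument behind Tits' theorem on open subgroups, see \cite{pr}.

\begin{lem}\label{nondeg}
If $Z$ has shape $\cF$ for some fan $\cF$, then $Z$ is non-degenerate.
\end{lem}
\pf Suppose that $z\notin X$ has an open stabilizer $H$. We may assume $z\in\ov{A}$. Then $z=\lim(y+t\mu)$, where $\mu$ lies in the relative interior of a non-zero cone $\sigma$. By Lemma \ref{limits}, $U_a\subseteq H$ whenever $a(\mu)>0$.

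Let $a$ be any root with $U_a\subseteq H$. Since $H$ is open, it contains non-trivial elements of $U_{-a}$ with different walls. By (B2) it contains two reflections in distinct walls parallel to $\ker a$, hence an element of $N$ translating by a non-zero multiple of $a^\vee$. Conjugating an open subgroup of $U_b$ by powers of this element, we find $U_b\subseteq H$ for all roots $b$ not orthogonal to $a$.

Thus $H$ contains all root groups of each irreducible component of $\Phi$ which does not vanish on $\mu$. By (B2), the Weyl groups of these components stabilize $\sigma$. The average of $\mu$ under their product is $0$. So $0$ lies in the relative interior of $\sigma$, contrary to strict convexity.\epf

\begin{prop}\label{bounded}
Let $Z$ be non-degenerate. Then the closure of every bounded subset of $X$ lies in $X$, and $X$ is metrically complete.
\end{prop}
\pf Let $z$ lie in the closure of a bounded set. Translating both, we may assume $z\in\ov{A}$. By (B5), $z$ is fixed by all $U_{a,r}$ for large $r$. So $z\in X$ by Lemma \ref{limits} iii).

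If $v$ is discrete, $X$ is a polysimplicial complex with finitely many shapes of cells, hence complete. Otherwise the values of each $\varphi_a$ are dense in $\R$. Let $(x_k)$ be a Cauchy sequence, and let $z\in X$ be a cluster point of it in $Z$. Suppose that $\ell=\lim d(x_k,z)$ is positive. Choose $c>0$ with $\max_{a\in\Phi}a(\mu)\geq c\|\mu\|$ for all $\mu\in A$. Take $k$ so large that $d(x_k,z)>\ell/2$ and $d(x_k,x_m)<\gamma c\ell/4$ for all $m\geq k$. After a translation by $G$, both $x_k$ and $z$ lie in $A$, and $a(x_k)-a(z)>c\ell/2$ for some root $a$. By density there is $u\in U_a$ with
\[a(z)+\varphi_a(u)<0\quad\mbox{and}\quad a(x_k)+\varphi_a(u)>c\ell/4.\]
By (B5), $u$ fixes all $x_m$ with $m\geq k$, but it moves their cluster point $z$. This is impossible, so $\ell=0$.\epf

\section{Limit points of root group orbits}

In this section $K$ is not locally compact, and $Z$ is a non-degenerate weak compactification. The assumption on $K$ enters in the following form.

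\begin{itemize}
\item[$(\ast)$] For every $\varepsilon>0$ there are units $c_1,c_2,\ldots\in R^\times$ with $v(c_i-c_j)\leq\varepsilon$ for all $i\neq j$.
\end{itemize}

Indeed, either the residue field is infinite, or the value group is dense. In the second case we take $c_i=1+t_i$ with distinct valuations $0<v(t_i)<\varepsilon$. For each root of unity $\zeta$ in an algebraic closure of $K$, at most one $c_i$ satisfies $v(c_i-\zeta)>\varepsilon$. Hence
\begin{equation}\label{units}
\inf_{c\in R^\times}v(c^j-1)=0\qquad\mbox{for all }j\geq1.
\end{equation}

\begin{lem}\label{closed}
We have $\ov{X_a}\cap X=X_a$ for every $a\in\Phi$.
\end{lem}
\pf Choose a cocharacter $\lambda$ of $\mathbf{S}$ on which $\pm a$ are the only elements of $\Phi$ that vanish. The group $\lambda(R^\times)$ fixes $A$ pointwise and commutes with $U_a$, so it fixes $\ov{X_a}$ pointwise. We show that all its fixed points in $X$ lie in $X_a$.

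For $j\geq1$ let $U^{(j)}$ be the unipotent group belonging to the relative roots $b$, divisible or not, with $\langle b,\lambda\rangle\geq j$. The quotient $U^{(j)}/U^{(j+1)}$ is a $K$-vector space on which $\lambda(c)$ acts as multiplication by $c^j$, see \cite[3.17, 3.18]{bot}. By (B3) we have $X=U_aU^{(1)}A$. So it suffices to prove that $uy=y$ whenever $u\in U^{(1)}$, $y\in A$ and $\lambda(R^\times)$ fixes $uy$.

Let $\Gamma_t$ be the stabilizer of $y+t\lambda$ in $U^{(1)}$. Each element of $U^{(1)}$ lies in $\Gamma_t$ for large $t$, and fixed sets are convex. So $\Gamma_t$ increases with $t$. By (B1),
\[\lambda(c)\,\Gamma_t\,\lambda(c)\inv=\Gamma_{t-v(c)}.\]
Conjugation by $\lambda(R^\times)$ preserves the coset $u\Gamma_0$, hence also $u\Gamma_t$ for all $t\geq0$.

We claim that $u\in U^{(j)}\Gamma_t$ for all $j\geq 1$ and all $t>0$. This is trivial for $j=1$. Suppose that $u\Gamma_t=u'\Gamma_t$ with $u'\in U^{(j)}$. Let $\xi$ and $M_t$ be the images of $u'$ and $\Gamma_t\cap U^{(j)}$ in $U^{(j)}/U^{(j+1)}$. Take $c\in R^\times$ with $c'=c^j-1\neq0$. Since $\lambda(c)$ preserves $u'\Gamma_t$, we have $c'\xi\in M_t$. The subgroup $M_t$ is stable under multiplication by $c^j$, hence by $c'$. Therefore $(c')^j\xi\in M_t$, and conjugation by $\lambda(c')\inv$ gives $\xi\in M_{t+v(c')}$. Thus $u\in U^{(j+1)}\Gamma_{t+v(c')}$. By (\ref{units}), $t+v(c')$ can be made arbitrarily small, which proves the claim.

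For large $j$ the group $U^{(j)}$ is trivial. So $u$ fixes $y+t\lambda$ for all $t>0$, and hence it fixes $y$.\epf

Next we show that $\pi_a$ is continuous for the topology of $Z$ up to a bounded error. Put
\[H_{a,r}=\{x\in X_a:\pi_a(x)\leq-r\}=U_{a,r}\cdot\{y\in A:a(y)\leq-r\}.\]

\begin{lem}\label{half}
There is $C_0\geq0$ such that $\ov{H_{a,r}}\cap X\subseteq H_{a,r-C_0}$ for all $a\in\Phi$ and $r\in\R$.
\end{lem}
\pf We first bound $a(y)+r$ from above for $y\in\ov{H_{a,r}}\cap A$. Suppose that $y_k\in\ov{H_{a,r_k}}\cap A$ and $a(y_k)+r_k\to\infty$. An element of $\mathbf{S}(K)$ which translates by $\tau$ takes $H_{a,r}$ to $H_{a,r-a(\tau)}$. Since $\Lambda$ is cocompact, we may assume that $y_k$ converges to some $y\in A$. Then $r_k\to\infty$, so $y$ lies in $\ov{H_{a,r}}$ for every $r$. Hence $y$ is the limit of a net $u_iy_i'$ with $u_i\to1$ in $U_a$, $y_i'\in A$ and $a(y_i')\to-\infty$. As the action is continuous, $y_i'\to y$. This contradicts Lemma \ref{limits} i). So an upper bound $C_0\geq0$ exists, and we choose one that works for all $a$.

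Now let $z\in\ov{H_{a,r}}\cap X$. By Lemma \ref{closed} we can write $z=uy$ with $u\in U_{-a}$ and $y\in A$. By (B4),
\[\pi_a(uy)=\min(a(y),\varphi_{-a}(u)).\]
We may assume $\pi_a(z)>-r$, so that $\varphi_{-a}(u)>-r$. The same formula, applied to all points of $X_a$, shows that $u$ preserves $H_{a,r}$. Hence $y\in\ov{H_{a,r}}$, and $\pi_a(z)\leq a(y)\leq-r+C_0$.\epf

\begin{prop}\label{steps}
There is $C>0$ such that for all $a\in\Phi$ and $s\geq0$ some $q\in A$ satisfies
\[|a(q)-s|\leq C\quad\mbox{and}\quad q\in\ov{U_{a,-s-C}\cdot0}.\]
\end{prop}
\pf The group $U_a$ contains a closed subgroup isomorphic to $K$. By $(\ast)$ and (B2) there are $m>0$ and $u_1,u_2,\ldots\in U_{a,0}$ which are distinct modulo $U_{a,m}$. Choose $\tau\in\Lambda$ with $-s-C_1\leq a(\tau)\leq-s$, where $C_1$ does not depend on $s$.

The sequence $u_i\tau$ is bounded and lies in $H_{a,0}$. Let $z$ be a cluster point. Then $z\in X$ by Proposition \ref{bounded}, and so $z\in H_{a,-C_0}$ by Lemma \ref{half}. Write $z=uy$ with $u\in U_{a,-C_0}$, $y\in A$ and $a(y)\leq C_0$. Then $y$ is a cluster point of the sequence $u\inv u_i\tau$. In particular, $y\in\ov{U_{a,-C_0}\tau}$.

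For all but at most one $i$ we have $\varphi_a(u\inv u_i)<m$, hence $\pi_a(u\inv u_i\tau)>-m$. Thus $y\in\ov{H_{-a,-m}}$, and Lemma \ref{half} gives $a(y)\geq-m-C_0$. Translating by $-\tau$, we see that $q=y-\tau$ lies in the closure of $U_{a,a(\tau)-C_0}\cdot0$. It has the required properties for any $C\geq m+C_0+C_1$.\epf

We fix $C$ and call such a vector $q$ an {\em $(a,s)$-step}. Limits of sequences in $Z$ are now taken along a fixed free ultrafilter, so that they always exist.

\begin{lem}\label{move}
i) If $q$ is an $(a,s)$-step and $w\in W$, then $wq$ is a $(wa,s)$-step.

ii) If $q$ is an $(a,s)$-step and $U_b$ commutes with $U_a$, then $b(q)\geq0$. In particular, $q$ lies in the summand of $A$ which belongs to the irreducible component of $a$.

iii) Let $\tau_k\in\Lambda$, and let $q_k$ be an $(a,s_k)$-step. If $a(\tau_k)+s_k\to-\infty$, then $\lim(\tau_k+q_k)=\lim\tau_k$ in $Z$.
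\end{lem}
\pf i) Apply an element of $N$ which fixes $0$ and induces $w$.

ii) An element $u\in U_b$ with $\varphi_b(u)=0$ fixes $U_a\cdot0$ pointwise, so it fixes $q$. If $b$ lies in another component than $a$, this applies to both $b$ and $-b$.

iii) Translation by $\tau_k$ gives $\tau_k+q_k\in\ov{U_{a,r_k}\tau_k}$ with $r_k=-a(\tau_k)-s_k-C$. Now use Lemma \ref{limits} ii).\epf

\section{Classification of the possible shapes}

\begin{lem}\label{roots}
Let $\Psi$ be a reduced irreducible root system which is not of type $A$, with a fixed basis.

i) For $a\in\Psi$, the only vectors fixed by the stabilizer of $a$ in the Weyl group are the multiples of $a^\vee$.

ii) For every simple root $\beta$ there is a positive root $c$ with $\mathrm{ht}(c)\,\langle\beta,c^\vee\rangle\geq3$.
\end{lem}
\pf i) Every root is conjugate to the highest root or to the highest short root. Outside type $A$ these are multiples of fundamental weights, by the tables in \cite{bou}. So each is fixed by all simple reflections but one.

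ii) Suppose that the Dynkin diagram contains a path $\beta,\beta',\beta''$. Then $c=s_\beta(\beta'+\beta'')$ has height at least $3$, and $\langle\beta,c^\vee\rangle=-\langle\beta,(\beta'+\beta'')^\vee\rangle\geq1$.

Suppose next that $\beta$ is joined to some $\beta'$ by a multiple edge. Put $m=-\langle\beta',\beta^\vee\rangle$ and $m'=-\langle\beta,\beta'^\vee\rangle$. For $c=s_\beta\beta'=\beta'+m\beta$ we get $\mathrm{ht}(c)\langle\beta,c^\vee\rangle=(1+m)m'\geq3$, since $mm'\geq2$.

The only remaining case is the central node of $D_4$. Here we take the highest root, which has height $5$ and satisfies $\langle\beta,c^\vee\rangle=1$.\epf

\begin{prop}\label{typeA}
If $K$ is not locally compact and $X$ has a non-degenerate weak compactification, then all irreducible components of $\Phi$ have type $A$.
\end{prop}
\pf Suppose that a component $\Psi$ has another type. Choose $\tau\in\Lambda$ on which all simple roots of $\Psi$ take the same value $l>0$ and all roots outside $\Psi$ vanish. Put $z=\lim k\tau$. By Lemma \ref{limits} i), $z$ is not in $X$ and is fixed by $U_b$ for all positive $b\in\Psi$. It is also fixed by $U_{b,0}$ for $b\notin\Psi$.

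Let $\beta\in\Psi$ be simple, choose $c$ as in Lemma \ref{roots} ii), and put $a=-c$ and $s_k=\frac34kl\,\mathrm{ht}(c)$. Let $q_k$ be an $(a,s_k)$-step. Its conjugates under the stabilizer of $a$ in $W$ are again $(a,s_k)$-steps. By Lemma \ref{move} ii) and Lemma \ref{roots} i), their average is $\frac12a(q_k)a^\vee$. Replacing $q_k$ by a suitable conjugate, we can therefore assume
\[\beta(q_k)\leq-\tfrac12a(q_k)\langle\beta,c^\vee\rangle\leq-\tfrac98kl+O(1).\]
Then $\beta(k\tau+q_k)\to-\infty$. On the other hand $a(k\tau)+s_k=-\frac14kl\,\mathrm{ht}(c)$ tends to $-\infty$, so $\lim(k\tau+q_k)=z$ by Lemma \ref{move} iii). Hence $U_{-\beta}$ fixes $z$.

The groups $U_{\pm\beta}$, for $\beta$ simple, generate a group containing all root groups of $\Psi$. So the stabilizer of $z$ is open by Lemma \ref{limits} iii), a contradiction.\epf

If all components have type $A$, we can write $A=\bigoplus_\nu E_{n_\nu}$, so that the roots of a summand are the functions $a_{ij}(x)=x_i-x_j$.

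\begin{prop}\label{fan}
If $K$ is not locally compact and $X$ has a weak compactification of shape $\cF$, then $\cF=\prod_\nu(\pm\cD_{n_\nu})$ for some choice of signs.
\end{prop}
\pf Lemma \ref{nondeg} and Proposition \ref{typeA} show that all components have type $A$. Consider one summand $E_n$, and let $q_k$ be an $(a_{12},k)$-step. For distinct $l,l'\geq3$, the root groups of $a_{1l}$, $a_{l2}$ and $a_{ll'}$ commute with that of $a_{12}$. By Lemma \ref{move} ii), $q_k$ lies in $E_n$, and its coordinates of index at least $3$ are equal to each other and lie between the second and the first. So a subsequence of $q_k/k$ converges to $\theta\epsilon_1-(1-\theta)\epsilon_2$ for some $\theta\in[0,1]$. If $n=2$ we can take $\theta=1$. Applying $W$, we obtain for all $i\neq j$ a sequence of $(a_{ij},k)$-steps $q_k^{ij}$, with $k$ in this subsequence, such that
\[q_k^{ij}/k\to p_{ij}:=\theta\epsilon_i-(1-\theta)\epsilon_j.\]

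Let $\sigma$ be a maximal cone with interior $\sigma^\circ$. For $y\in A$ we write $y_1,\ldots,y_n$ for the coordinates of its component in $E_n$. We claim that
\begin{equation}\label{stable}
y\in\sigma^\circ\ \mbox{ and }\ 0<s<y_j-y_i\quad\mbox{imply}\quad y+sp_{ij}\in\sigma^\circ.
\end{equation}
By scaling we may take $s=1$. Choose $\tau_k\in\Lambda$ at bounded distance from $ky$. Then $\tau_k$ converges to the point of $\ov{A}$ which belongs to $\sigma$, and $a_{ij}(\tau_k)+k\to-\infty$. By Lemma \ref{move} iii), $\tau_k+q_k^{ij}$ has the same limit along the ultrafilter, so it lies in $\sigma$ for infinitely many $k$. Dividing by $k$ gives $y+p_{ij}\in\sigma$. The conditions on $y$ are open, so in fact $y+p_{ij}\in\sigma^\circ$.

We now show that $\theta\in\{0,1\}$. Suppose not, so that $n\geq3$. Choose $\sigma$ containing a non-zero vector $x\in E_n$. Take $y\in\sigma^\circ$ with distinct coordinates, numbered so that $y_1>\ldots>y_n$, and let $1\leq i<n$. Using (\ref{stable}) for $p_{i+1,i}$, we can reduce the gap $y_i-y_{i+1}$ to an arbitrarily small $\varepsilon>0$ without reducing the other gaps. If $i\geq2$, we then add $(\varepsilon/\theta)\,p_{i+1,1}$. If $i=1$, we add $(\varepsilon/(1-\theta))\,p_{n,1}$ instead. For small $\varepsilon$ this is allowed by (\ref{stable}), and it produces a point of $\sigma^\circ$ whose coordinates $i$ and $i+1$ agree. So the transposition $(i,i+1)$ stabilizes $\sigma$. Hence all of $S_n$ does, and $\sigma$ contains $-x=\sum_{w\neq1}wx$. This contradicts strict convexity.

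Replacing the coordinates of a summand by their negatives interchanges the cases $\theta=0$ and $\theta=1$ of (\ref{stable}). So we may assume that $p_{ij}=\epsilon_i$ in every summand, and we have to show $\cF=\prod_\nu\cD_{n_\nu}$. Let $D$ be a maximal cone of this product fan, and suppose that $y\in\sigma^\circ\cap D^\circ$. In a given summand let $y_j$ be the largest coordinate. By (\ref{stable}) we can replace the differences $y_j-y_i$, independently of each other, by any smaller positive numbers without leaving $\sigma^\circ$. Doing this in all summands, we see that $\sigma$ contains all sufficiently short vectors of $D^\circ$. Hence $D\subseteq\sigma$.

It follows that each maximal cone of $\cF$ is a union of such cones $D$. It cannot contain two of them. Otherwise it would contain two cones $D_i\neq D_j$ of one summand, hence the vectors $-\epsilon_1,\ldots,-\epsilon_n$, whose sum is zero.\epf

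\begin{thm}\label{thmB}
Assume that $K$ is not locally compact.

i) $X$ has a non-degenerate weak compactification if and only if $X$ is metrically complete and all irreducible components of $\Phi$ have type $A$.

ii) Let $\cF$ be a fan. Then $X$ has a weak compactification of shape $\cF$ if and only if $X$ is metrically complete, all irreducible components of $\Phi$ have type $A$, and $\cF=\prod_\nu(\pm\cD_{n_\nu})$ for some choice of signs. In this case there is one which is contractible and locally contractible, and whose boundary is a disjoint union of Euclidean buildings of smaller rank.
\end{thm}
\pf The conditions are necessary by Lemma \ref{nondeg} and Propositions \ref{bounded}, \ref{typeA} and \ref{fan}.

Conversely, let $X$ be a product of complete buildings $X_\nu$ of types $A_{n_\nu-1}$, and fix signs. Compactify each $X_\nu$ by Theorem \ref{thmA}, after composing its charts with $-1$ if its sign is negative. Let $Z$ be the product of these spaces. Since stabilizers of points of $X$ are open, the homomorphisms $G\to\mathrm{Aut}(X_\nu)$ are continuous, so $G$ acts continuously on $Z$. The closure of $A$ is the compactification given by $\prod_\nu(\pm\cD_{n_\nu})$. By Proposition \ref{diag}, each point of $Z\setminus X$ is the limit of a ray in $X$. Hence $Z=G\ov{A}$ by Lemma \ref{rays}. So $Z$ is a weak compactification of the required shape, and it is non-degenerate by Lemma \ref{nondeg}. The remaining properties follow from Theorem \ref{thmA}.\epf

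In particular, let $\Phi$ be irreducible and $K$ not locally compact, and consider one of the spaces of Satake type in \cite{rtw1} which contain $X$. Unless $\Phi$ has type $A_{n-1}$ and the fan is $\pm\cD_n$, this set has no compact Hausdorff topology which makes the action continuous and is the usual one on the compactified apartments.

Let us finally note that continuity of the action cannot be weakened to the requirement that each element of $G$ acts by a homeomorphism. Let $K$ be spherically complete and $G=PGL(V)$. Send a norm on $V$ to the function $(x,y)\mapsto\|x\|/\|y\|$ on pairs of non-zero vectors, and take the pointwise closure in the space of functions with values in $[0,\infty]$. This is a compact Hausdorff space on which $G$ acts by homeomorphisms. A point of it is a flag in $V$ together with a class of norms on each graded piece. These norms are diagonalizable, so the closures of the apartments cover the space. Each of these closures is the compactification given by the fan of Weyl chambers. For $\dim V\geq3$ and $K$ not locally compact, Theorem \ref{thmB} shows that this action is not continuous.

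\end{document}
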